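\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb,eucal}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\rk}{\operatorname{rk}}

\title{Symmetric chains of necklaces from hooks in a rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dhand's theorem that the necklace poset $\mathcal P^n/\mathbb Z_n$ has a symmetric chain decomposition whenever $\mathcal P$ has one. We list the standard symmetric chains of $\mathcal P^n$ from longest to shortest and keep the first occurrence of each necklace. A one-line identity about a product of two chains shows that every chain loses equally many elements at its two ends.
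\end{abstract}

\maketitle

\section{Introduction}

All posets in this paper are finite and non-empty, and $x\lessdot y$ means that $y$ covers $x$. A {\em ranked} poset $\cP$ carries a function $\rk:\cP\to\bZ_{\geq0}$ that increases by one along each covering relation. Write $\rk(\cP)$ for the sum of its least and greatest values. A {\em symmetric chain} of {\em length} $\ell\geq 0$ is a chain $x_0\lessdot\dots\lessdot x_\ell$ with $\rk(x_0)+\rk(x_\ell)=\rk(\cP)$. A partition of $\cP$ into such chains is a {\em symmetric chain decomposition}, and a poset admitting one is a {\em symmetric chain order}.

Products are ordered componentwise and ranked by adding ranks. We call the elements of $\cP^n$ {\em words}. The group $\bZ_n$ rotates them, and the orbit $[w]$ of a word $w$ is a {\em necklace}. The necklaces form a ranked poset $\cP^n/\bZ_n$, in which $\rk[w]=\rk(w)$, and $[w]\leq[w']$ when $w\leq w''$ for some rotation $w''$ of $w'$. The quotient map preserves order and rank, so it takes symmetric chains to symmetric chains.

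For the two-element chain $\cP$, the necklace poset was decomposed into symmetric chains by Griggs, Killian and Savage \cite{GKS} when $n$ is prime, and by Jordan \cite{J} for all $n$. Hersh and Schilling \cite{HS} gave another construction and related it to crystals. Duffus, McKibben-Sanders and Thayer \cite{DMT} treated all chains $\cP$ by pruning the Greene--Kleitman decomposition \cite{GK}. Our purpose is to give a simpler proof of the general result, which is due to Dhand \cite{D}.

\begin{thm}
For every symmetric chain order $\cP$ and every $n\geq1$, the poset $\cP^n/\bZ_n$ has a symmetric chain decomposition.
\end{thm}

Dhand's proof sorts necklaces by period, encodes them by cyclic compositions, and uses induction on both $n$ and the length of a chain. Duffus and Thayer \cite{DT} gave a second proof by reducing to quotients of chain products and then quoting \cite{DMT}. There, a power of a chain is embedded in a Boolean lattice, and the pruning is justified by two case analyses of the effect of rotation on matched brackets.

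Our argument runs as follows. The hook construction of de Bruijn, Tengbergen and Kruyswijk \cite{dB} decomposes $\cP^n$ into symmetric chains. This construction is associative, so wherever we cut the words in two, each chain is a hook in a product $A\times B$ of just two chains. The rotation that exchanges the two pieces is the transposition $A\times B\to B\times A$, whose effect on hooks can be computed in one line. This computation shows that the pruning rule of \cite{DMT} works directly in $\cP^n$. No reduction to chains or to binary words is needed, and periodic necklaces require no separate treatment.

The material of Section \ref{Products} is classical and is proved here for completeness. The pruning rule is that of \cite{DMT}, which builds on \cite{J}. Our contribution is to justify it, for arbitrary $\cP$, by transposing a rectangle.

\section{Generalities on products}\label{Products}

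Let $\cA$ and $\cB$ be symmetric chain decompositions of $\cP$ and $\cQ$. Take chains $A\in\cA$ and $B\in\cB$, and identify them with $\{0,\dots,a\}$ and $\{0,\dots,b\}$. The rectangle $A\times B$ is partitioned into the {\em hooks}
\[ H_i(A,B)=\{(x,y)\in A\times B \mid \min(a-x,\,y)=i\},\qquad 0\leq i\leq\min(a,b). \]
Explicitly, $H_i(A,B)$ is the chain
\[ (0,i)\lessdot\dots\lessdot(a-i,i)\lessdot\dots\lessdot(a-i,b), \]
of length $a+b-2i$. The ranks of its ends have the same sum as those of $(0,0)$ and $(a,b)$, namely $\rk(\cP)+\rk(\cQ)$. Hence the hooks of all the rectangles form a symmetric chain decomposition of $\cP\times\cQ$, which we denote by $\cA\otimes\cB$.

Given a decomposition, let $\alpha(x)$ and $\beta(x)$ count the elements above and below $x$ in its own chain. For $(x,y)\in H_i(A,B)$ we have $i=\min(\alpha(x),\beta(y))$, and so
\begin{equation}\label{Counts}
\begin{aligned}
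\alpha(x,y)&=a+b-x-y-i=\alpha(y)+\max(0,\,\alpha(x)-\beta(y)),\\
\beta(x,y)&=x+y-i=\beta(x)+\max(0,\,\beta(y)-\alpha(x)).
\end{aligned}
\end{equation}
The successor of $(x,y)$ in its hook is found by the following rule:
\begin{equation}\label{Rule}
\text{select $x$ if $\alpha(x)>\beta(y)$, and select $y$ otherwise.}
\end{equation}
The selected entry moves one step up its chain; if it is already at the top, the hook ends. This is also the tensor product rule for $\mathfrak{sl}_2$ crystals \cite{K}, where the next lemma is well known.

\begin{lem}\label{Assoc}
Any three symmetric chain decompositions satisfy $(\cA\otimes\cB)\otimes\cC=\cA\otimes(\cB\otimes\cC)$.
\end{lem}

\begin{proof}
It is enough to show that both sides select the same entry of each triple $(x,y,z)$. Put $p=\alpha(x)-\beta(y)$ and $q=\beta(z)-\alpha(y)$, and apply \eqref{Counts} and \eqref{Rule}. The left side selects $z$ if $q\geq\max(p,0)$; failing that, it selects $x$ if $p>0$ and $y$ if not. The right side selects $x$ if $p>\max(0,q)$; failing that, it selects $y$ if $0>q$ and $z$ if not. In both cases the selected position is that of the last maximum in $(p,0,q)$.
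\end{proof}

\section{Transposed hooks}

Define the {\em depth} of an element $w$ to be its distance from the nearer end of its chain:
\[ \delta(w)=\min(\alpha(w),\beta(w)). \]
We now determine where transposition sends the elements of a hook.

\begin{lem}\label{Transpose}
If $(x,y)\in H_i(A,B)$, then $(y,x)\in H_j(B,A)$, where
\[ j=\min(\delta(x,y),\;a-i,\;b-i). \]
\end{lem}

\begin{proof}
By the definition of the hooks,
\[ i+j=\min(a-x,\,y)+\min(b-y,\,x)=\min(a+b-x-y,\;x+y,\;a,\;b). \]
Subtract $i$ and use \eqref{Counts}.
\end{proof}

\section{Proof of the theorem}

\begin{thm}
For every symmetric chain order $\cP$ and every $n\geq1$, the poset $\cP^n/\bZ_n$ has a symmetric chain decomposition.
\end{thm}

\begin{proof}
Fix a symmetric chain decomposition $\cD$ of $\cP$, and let $\cD_k=\cD\otimes\dots\otimes\cD$ be the resulting decomposition of $\cP^k$. By Lemma \ref{Assoc},
\begin{equation}\label{Split}
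\cD_k\otimes\cD_{n-k}=\cD_n=\cD_{n-k}\otimes\cD_k\qquad(0<k<n).
\end{equation}
Number the chains of $\cD_n$ from longest to shortest, breaking ties arbitrarily, and let $N(w)$ be the number of the chain containing $w$. Distinct rotations of a word have equal rank, so they lie in distinct chains. Each necklace therefore contains exactly one word that minimizes $N$; call this word {\em leading}. It suffices to show that the leading words in each $K\in\cD_n$, if there are any, form a symmetric chain. The images of these chains will then partition $\cP^n/\bZ_n$.

Let $\rho_k$ be the rotation that moves the first $k$ letters of a word to the end, where $0<k<n$. By the first equality in \eqref{Split}, we have $K=H_i(A,B)$ for some $A\in\cD_k$, $B\in\cD_{n-k}$ and $i$. On $A\times B$, the rotation $\rho_k$ is $(x,y)\mapsto(y,x)$. By Lemma \ref{Transpose}, it sends $w\in K$ into $H_j(B,A)$, where $j$ is a weakly increasing function of $\delta(w)$. By the second equality in \eqref{Split}, the hooks $H_0(B,A),H_1(B,A),\dots$ are chains of $\cD_n$. Their lengths strictly decrease, so their numbers increase. Thus, for all $w,w'\in K$,
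\[ \delta(w')\geq\delta(w)\quad\Longrightarrow\quad N(\rho_kw')\geq N(\rho_kw). \]

Now let $w$ be a leading word in $K$ of least depth $t$. Every $w'\in K$ of depth at least $t$ satisfies
\[ N(\rho_kw')\geq N(\rho_kw)\geq N(w)=N(w')\qquad(0<k<n), \]
and so it is leading too. The leading words of $K$ are therefore those that remain when $t$ elements are removed from each end of $K$, and they form a symmetric chain.
\end{proof}

\begin{rmk}
As an illustration, take $\cP=\{0<1<2\}$ and $n=3$. The rows below are the chains of $\cD_3$, from longest to shortest, with the leading words in bold.
\[
\begin{array}{ccccccc}
\mathbf{000}&\mathbf{100}&\mathbf{200}&\mathbf{210}&\mathbf{220}&\mathbf{221}&\mathbf{222}\\
&001&\mathbf{101}&\mathbf{201}&\mathbf{211}&212&\\
&010&110&120&121&122&\\
&&011&\mathbf{111}&112&&\\
&&002&102&202&&\\
&&020&021&022&&\\
&&&012&&&
\end{array}
\]
The eleven necklaces fall into symmetric chains of sizes $7$, $3$ and $1$.
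\end{rmk}

\end{document}
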